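\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathfrak B}
\newcommand{\J}{\mathfrak J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bT}{\mathbf T}

\title{Quantum determinants beyond finite-dimensional Nichols algebras}
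\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the FRT-construction of a finite-dimensional braided vector space $V$ becomes a Hopf algebra after inverting the quantum determinant of any weakly graded-Frobenius algebra. No further hypothesis is needed, and the converse holds. This settles a statement left open by Farinati. We then study the existence of such determinants. In positive characteristic, every finite-dimensional Yetter-Drinfeld module over a finite-dimensional Hopf algebra has one. For semisimple Hopf algebras over an algebraically closed field of characteristic zero, there is one if and only if $V\ot V^*$ contains no odd transparent object. All finite non-degenerate set-theoretical solutions and all Fomin-Kirillov braidings have quantum determinants, whatever the dimension of their Nichols algebras.
\end{abstract}

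\section*{Introduction}

Let $V$ be a finite-dimensional vector space over a field $\Bbbk$, and let $c$ be an invertible solution of the braid equation on $V\ot V$. Faddeev, Reshetikhin and Takhtajan \cite{FRT} attached to $c$ a coquasitriangular bialgebra $A(c)$ of quantum matrices. For the flip this is the algebra of functions on matrices, and inverting the determinant makes it a Hopf algebra. For any rigid $c$ there is a universal Hopf algebra $\cH(c)$ \cite{Sch}, obtained by adjoining a whole inverse matrix. Farinati and Garc\'ia \cite{FG} asked when it is enough to invert one element. Their problem has three parts:
\begin{enumerate}
\item[$(a)$] produce a suitable group-like element $D\in A(c)$;
\item[$(b)$] show that $A(c)[D^{-1}]$ has an antipode;
\item[$(c)$] identify $A(c)[D^{-1}]$ with $\cH(c)$.
\end{enumerate}
They obtain $D$ from a \emph{weakly graded-Frobenius} (WGF) algebra, such as a finite-dimensional Nichols algebra. They solve $(b)$ assuming that $A(c)$ embeds in the localization, and both $(b)$ and $(c)$ assuming a certain cofactor identity \cite[Theorems 2.19, 2.21, Corollary 2.22]{FG}. They ask whether that identity is needed. A proof that it is not appeared in \cite{F1} and was withdrawn in \cite{F2}. The latter paper leaves the statement open, and proves it when $c$ is rigid and $D$ comes from a finite-dimensional Nichols algebra $\B(V,qc)$, $q\in\Bbbk^\times$.

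Our first main result, Theorem \ref{thm:main}, solves $(b)$ and $(c)$ completely. The localization $A(c)[D^{-1}]$ is a Hopf algebra if and only if a power of $D$ is the determinant of a WGF algebra, and it is then isomorphic to $\cH(c)$. Rigidity is a conclusion, and one of the two pairings of the WGF algebra suffices.

We then solve $(a)$ for large classes of braidings, with no assumption on their Nichols algebras. Let $V$ be a Yetter-Drinfeld module over a finite-dimensional Hopf algebra. By Theorem \ref{thm:finite}, a quantum determinant always exists in positive characteristic, and it exists in characteristic zero if the M\"uger centre of the category generated by $V$ is Tannakian. Theorem \ref{thm:ss} gives a necessary and sufficient condition for semisimple Hopf algebras over an algebraically closed field of characteristic zero: $V\ot V^*$ must have no odd transparent subobject. It follows that every simple Yetter-Drinfeld module over such a Hopf algebra has a quantum determinant. So does every finite non-degenerate set-theoretical solution, over any field. We do not settle $(a)$ for all rigid braidings; see Question \ref{q}.

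Determinants defined by a volume element go back to Manin \cite{M}, and localizations of coquasitriangular bialgebras at group-like elements to Hayashi \cite{H}. Etingof, Schedler and Soloviev \cite{ESS} treated involutive set-theoretical solutions. Our starting point is an idea of Etingof and Penneys \cite{EP}: for reasons of growth, the braid lifts of permutations must satisfy a linear relation, and such a relation can force an object to have a dual. Their theorem requires the unit object to split off a tensor product, which a WGF algebra does not provide. McRae \cite{Mc} adapted their method to negligible objects of pivotal braided r-categories. Here we use the relation to show that certain subspaces become subcomodules after tensoring with a nonzero comodule.

Section \ref{sec:prel} collects the background. Section \ref{sec:antipode} constructs the antipode, Section \ref{sec:exist} contains the existence theorems, and Section \ref{sec:ex} is devoted to examples.

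\section{Preliminaries}\label{sec:prel}

Comodules are left and finite-dimensional, and $V\neq0$. Identity maps are written $1$. The braiding of comodules over a coquasitriangular bialgebra is written $c_{M,N}$. For tensor categories we refer to \cite{EGNO}.

\subsection{The FRT-construction}

Fix a basis $x_1,\dots,x_n$ of $V$. The algebra $A=A(c)$ is generated by the entries of $\bt=(t_i^j)$, subject to the condition that $\bt_1\bt_2=(t_i^kt_j^l)$ commutes with the matrix of $c$. It is a coquasitriangular bialgebra, $V$ is a comodule via $\lambda(x_i)=\sum_jt_i^j\ot x_j$, and $c_{V,V}=c$. The braid group $\mathbb B_m$ acts on $V^{\ot m}$ by the operators $c_1,\dots,c_{m-1}$, where $c_i$ is $c$ in positions $i,i+1$. The homogeneous component $A_m$ is a subcoalgebra, and its comodules are the modules over $\cE_m=\End_{\mathbb B_m}(V^{\ot m})$.

For a group-like $D\in A$, Hayashi \cite[Theorems 2.2, 3.1]{H} constructs an automorphism $\J$ with $Da=\J(a)D$, and shows that $A[D^{-1}]$ is a coquasitriangular bialgebra. Its elements are fractions $aD^{-k}$, and $a\in A$ maps to zero if and only if $aD^k=0$ for some $k$.

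The braiding $c$ is \emph{rigid} if it has rank $n^2$ as a tensor in $\End(V)\ot\End(V)$. Equivalently, the operators $x\mapsto(1\ot\xi)c(x\ot v)$, for $v\in V$ and $\xi\in V^*$, span $\End(V)$. A \emph{realization} of $(V,c)$ is a coquasitriangular Hopf algebra $K$ coacting on $V$ with $c_{V,V}=c$. It comes with a bialgebra map $A\to K$, which induces a braided functor on comodules. Every $K$-comodule has a rigid braiding. Conversely, if $c$ is rigid, then the algebra $\cH(c)$ obtained from $A$ by adjoining the entries of $\bt^{-1}$ is a realization \cite[Lemmas 3.2.9, 3.2.11]{Sch}.

\subsection{Duals}\label{sub:duals}

In a braided category, an evaluation or coevaluation composed with the braiding is again an evaluation or coevaluation. Hence left and right duals coincide, and for comodules such composites are non-degenerate.

A subspace $E\subseteq Y\ot Z$ is \emph{full} if $E\subseteq Y'\ot Z$ holds only for $Y'=Y$. For a line $L$, a map $e:Y\ot Z\to L$ is \emph{left non-degenerate} if $e(y\ot Z)=0$ implies $y=0$.

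If $B$ is a coquasitriangular bialgebra, the linear dual of a $B$-comodule $M$ is a $B^{\rm cop}$-comodule, which we denote $M^t$. This is a contravariant equivalence with $(M\ot N)^t=M^t\ot N^t$, and the transposed braidings make $B^{\rm cop}$ coquasitriangular. It exchanges full lines and left non-degenerate maps.

\subsection{Weakly graded-Frobenius algebras and Nichols algebras}\label{sub:wgf}

A \emph{WGF algebra} \cite[Definition 2.1]{FG} is a finite-dimensional graded $A$-comodule algebra $\B=\bigoplus_{k=0}^N\B^k$ with $\B^0=\Bbbk$, $\B^1=V$ and $\dim\B^N=1$, whose products $V\times\B^{N-1}\to\B^N$ and $\B^{N-1}\times V\to\B^N$ are non-degenerate. Its \emph{quantum determinant} is the group-like element $D$ that coacts on $\B^N$. The coaction on the basis of $\B^{N-1}$ dual to $(x_i)$ gives a cofactor matrix $\bT=(T_i^j)$ with $\bt\bT=DI$ \cite[Proposition 2.6]{FG}. We say that $(V,c)$ \emph{has a quantum determinant} if a WGF algebra exists.

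The Nichols algebra of a braided vector space $(E,s)$ is $\B(E,s)=\bigoplus_m\Img QS_m$. Here $QS_m$ is the sum of the Matsumoto lifts of all elements of $\mathbb S_m$, acting on $E^{\ot m}$. If $E\ne0$, $s$ is rigid and $\B(E,s)$ is finite-dimensional with top degree $N$, then
\begin{equation}\label{eq:top}
\Img QS_N\ \text{ is a full line in }\ E\ot E^{\ot(N-1)}.
\end{equation}
This is Poincar\'e duality for the graded dual of $\B(E,s)$; see \cite[\S3.2]{AG1} and \cite[\S3]{F2}.

\section{The antipode}\label{sec:antipode}

\subsection{A relation among braids}

The counting argument and the rewriting of braids in the next lemma come from the proof of \cite[Theorem 1.1]{EP}. For our purposes it is important that $c_m^{-1}$ does not occur.

\begin{lem}\label{lem:relation}
Let $(Y,c)$ be a nonzero finite-dimensional braided vector space, and let $\cB_m\subseteq\End(Y^{\ot m})$ be the image of $\Bbbk\mathbb B_m$. There are $m\ge1$ and $a,b_\alpha,b'_\alpha\in\cB_m$, with $a\ne0$, such that
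\begin{equation}\label{eq:relation}
a\ot1=\sum_\alpha(b_\alpha\ot1)\,c_m\,(b'_\alpha\ot1)\qquad\text{in }\End(Y^{\ot(m+1)}).
\end{equation}
\end{lem}

\begin{proof}
Since $k!>(\dim Y)^{2k}$ for large $k$, there is a least $m\geq1$ such that the lifts of the elements of $\mathbb S_{m+1}$ are linearly dependent on $Y^{\ot(m+1)}$. Put $u_i=c_ic_{i+1}\cdots c_m$ and $u_{m+1}=1$. Each lift is the product of one $u_i$ with the lift of an element of $\mathbb S_m$. So we get a relation $\sum_iu_i(a_i\ot1)=0$ with $a_i\in\cB_m$, and by minimality some $a_i$ is nonzero. Let $j$ be the largest index with $a_j\ne0$.

The braid relations give $c_{k+1}u_i=u_ic_k$ for $i\le k<m$. Hence, for $i<j$,
\[
u_j^{-1}u_i=(c_i\cdots c_{m-1})\,c_m\,(c_{j-1}\cdots c_{m-1})^{-1}.
\]
Multiply the relation on the left by $u_j^{-1}$ and take $a=a_j$.
\end{proof}

For a subspace $P\subseteq Y\ot M$, put
\[
P^\circ=\{w\in M:\ Y\ot w\subseteq P\},
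\]
and let $\supp P$ be the smallest subspace $M'\subseteq M$ with $P\subseteq Y\ot M'$. Over a Hopf algebra these operations take subcomodules to subcomodules, since $Y$ has duals. Over a bialgebra this may fail, but we have the following substitute.

\begin{lem}\label{lem:slice}
Let $B$ be a coquasitriangular bialgebra and $Y\ne0$ a comodule with rigid braiding. There are nonzero quotients $U,U'$ of positive tensor powers of $Y$, with $U$ also a subcomodule of such a power, that have the following properties.
\begin{enumerate}
\item[$(a)$] If $P\subseteq Y\ot M$ is a subcomodule, then $U\ot P^\circ$ is a subcomodule of $U\ot M$.
\item[$(b)$] If $P\subseteq Y\ot M$ is a subcomodule, then $U'\ot\supp P$ is a subcomodule of $U'\ot M$.
\item[$(c)$] In any realization of $Y$, put $\omega=c_{Y,Y^*}\,\coev:\Bbbk\to Y^*\ot Y$. If $f\in\End(Y\ot Y)$ is $B$-colinear and $\kappa_f=(\ev\ot1)(1\ot f)(\omega\ot1)\in\End(Y)$, then $1_U\ot\kappa_f$ is $B$-colinear.
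\end{enumerate}
\end{lem}

\begin{proof}
The maps $a,b_\alpha,b'_\alpha$ of Lemma \ref{lem:relation} are $B$-colinear. Put $U=\Img a$. In a realization of $Y$, naturality of the braiding gives
\[
(1\ot c_{Y,Y^*})(c\ot1)(1\ot\coev)=\coev\ot1.
\]
Tensor \eqref{eq:relation} with $1_{Y^*}$. Then compose on the right with $1\ot\coev$ and on the left with $1\ot c_{Y,Y^*}$. We obtain an identity of linear maps $Y^{\ot m}\to Y^{\ot m}\ot Y^*\ot Y$:
\begin{equation}\label{eq:bent}
a\ot\omega=\sum_\alpha(b_\alpha\ot1_{Y^*\ot Y})(1_{Y^{\ot(m-1)}}\ot\coev\ot1_Y)\,b'_\alpha .
\end{equation}

$(a)$ Since $\omega$ is non-degenerate, contracting the factor $Y^*$ in \eqref{eq:bent} gives, for every $v\in Y$, linear maps $\psi_\alpha:Y^{\ot(m-1)}\to Y^{\ot m}$ with
\[
a(y)\ot v=\sum_\alpha(\psi_\alpha\ot1_Y)\,b'_\alpha(y)\qquad\text{for all }y\in Y^{\ot m}.
\]
Let $\pi:Y\ot M\to(Y\ot M)/P$ be the projection, and let $Z\subseteq Y^{\ot m}\ot M$ be the common kernel of the colinear maps $(1\ot\pi)(b'_\alpha\ot1_M)$. It is a subcomodule containing $Y^{\ot m}\ot P^\circ$. For $z=\sum_sy_s\ot w_s\in Z$ and $v\in Y$,
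\[
\sum_sa(y_s)\ot\pi(v\ot w_s)=\sum_\alpha(\psi_\alpha\ot1)(1\ot\pi)(b'_\alpha\ot1)z=0.
\]
Thus $(a\ot1)Z=U\ot P^\circ$, which is therefore a subcomodule.

$(b)$ The braiding of $Y^t$ is rigid. Apply $(a)$ to $P^\perp\subseteq Y^t\ot M^t$, note that $(P^\perp)^\circ=(\supp P)^\perp$, and transpose back. The comodule provided by $(a)$ is a subcomodule of a power of $Y^t$, so its transpose $U'$ is a quotient of a power of $Y$.

$(c)$ By \eqref{eq:bent} and the zigzag identity, $a\ot\kappa_f=\sum_\alpha(b_\alpha\ot1)(1\ot f)(b'_\alpha\ot1)$. This map is colinear, and $a\ot1$ is a colinear surjection onto $U\ot Y$.
\end{proof}

\begin{prop}\label{prop:dual}
Let $Y\neq0$ and $X$ be comodules over a coquasitriangular bialgebra. Suppose that there is a left non-degenerate colinear map $e:Y\ot X\to\Bbbk$, or a full line in $Y\ot X$ that is a trivial subcomodule. Then $Y$ has a dual.
\end{prop}

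\begin{proof}
By transposition it suffices to treat the first case. Naturality gives
\[
(1\ot e)(c_{Y,Y}\ot1)=(e\ot1)(1\ot c_{X,Y}^{-1}):\ Y\ot Y\ot X\to Y.
\]
Regard both sides as maps $Y\ot X\to\End(Y)$, the first factor being the argument. The right side is onto, because $e$ induces a surjection $X\to Y^*$. So the left side is onto, and $c_{Y,Y}$ is rigid.

Take $U\subseteq Y^{\ot m}$ from Lemma \ref{lem:slice}. The iterate $Y^{\ot m}\ot X^{\ot m}\to\Bbbk$ of $e$ is left non-degenerate. Restricting it to $U$ and composing with the braiding gives a nonzero colinear map $\phi:X^{\ot m}\ot U\to\Bbbk$. For every subcomodule $P\subseteq Y\ot M$, it follows that
\[
P^\circ=(\phi\ot1)(X^{\ot m}\ot U\ot P^\circ)
\]
is a subcomodule of $M$.

In particular, we may divide $X$ by $(\Ker e)^\circ$ and assume that $e$ is non-degenerate. Let $\gamma\in X\ot Y$ be the tensor inverse to $e$. Take $M=\Bbbk\oplus(X\ot Y)$, and let $P$ be the kernel of the colinear map
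\[
Y\ot M\to Y,\qquad y\ot(s,z)\mapsto sy-(e\ot1)(y\ot z).
\]
Then $P^\circ=\Bbbk(1,\gamma)$ is the graph of $\gamma:\Bbbk\to X\ot Y$. As the graph is a subcomodule, $\gamma$ is colinear. So $e$ and $\gamma$ form a duality.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $(V,c)$ be any finite-dimensional braided vector space and $D\in A=A(c)$ a group-like element. The following are equivalent, where $L$ stands for the comodule $\Bbbk D^k$ for some $k\ge1$.
\begin{enumerate}
\item[$(a)$] $A[D^{-1}]$ is a Hopf algebra.
\item[$(b)$] Some $D^k$, $k\geq1$, is the quantum determinant of a WGF algebra.
\item[$(c)$] There are a comodule $W$ and a left non-degenerate colinear map $V\ot W\to L$.
\item[$(d)$] There are a comodule $W$ and a full subcomodule of $V\ot W$ isomorphic to $L$.
\item[$(e)$] There are a comodule $W$ and colinear maps $e:V\ot W\to L$ and $\gamma:L\to W\ot V$ such that $(e\ot1)(1\ot\gamma)$ is bijective.
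\end{enumerate}
In this case $c$ is rigid, $A[D^{-1}]$ is the Hopf envelope of $A$, and $A[D^{-1}]\simeq\cH(c)$. If $D$ is the quantum determinant of a WGF algebra with cofactor matrix $\bT$, the antipode is given by
\[
\cS(t_i^j)=T_i^jD^{-1},\qquad\cS(D^{-1})=D.
\]
\end{theorem}

\begin{proof}
Put $H=A[D^{-1}]$. Each of $(b)$ and $(e)$ clearly implies $(c)$.

Assume $(c)$ or $(d)$. Over $H$ we can apply Proposition \ref{prop:dual} with $X=W\ot\Bbbk D^{-k}$, so $V$ has a dual. Choose a duality $V\ot X'\to\Bbbk$, $\Bbbk\to X'\ot V$. In the basis $(\xi^j)$ of $X'$ dual to $(x_i)$, write $\lambda(\xi^j)=\sum_iu_i^j\ot\xi^i$. The colinearity of the two maps reads $\bt\bu=I=\bu\bt$.

We conclude as in \cite[\S2]{F2}. The matrix $\bu_2\bu_1=(\bt_1\bt_2)^{-1}$ commutes with that of $c$, so $\bt\mapsto\bu$ defines an anti-homomorphism $\cS:A\to H$. The elements satisfying both antipode axioms form a subalgebra containing the generators, so they exhaust $A$. In particular $\cS(D)=D^{-1}$, and $\cS$ extends to an antipode of $H$. This proves $(a)$.

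Assume $(a)$. Let $X$ be a dual of $V$ over $H$, with evaluation $e_0:V\ot X\to\Bbbk$ and coevaluation $\gamma_0:\Bbbk\to V\ot X$. For large $k$, the coefficient matrix of $W=X\ot\Bbbk D^k$ lifts to $A$. The comodule axioms for this lift, and the colinearity of $e_0\ot1$ and $\gamma_0\ot1$, are finitely many equations that hold after localization. Hence they hold in $A$, or in $A\ot A$, after right multiplication by a power of $D$, or of $D\ot D$. This multiplication amounts to increasing $k$.

We thus get an $A$-comodule $W$ and non-degenerate $A$-colinear maps $e:V\ot W\to L$ and $L\to V\ot W$. Composing with the braiding gives non-degenerate $A$-colinear maps $e':W\ot V\to L$ and $\gamma:L\to W\ot V$, by Subsection \ref{sub:duals}. This proves $(d)$ and $(e)$. For $(b)$, take $\B=\Bbbk\oplus V\oplus W\oplus L$ in degrees $0,1,2,3$, with $e$ and $e'$ as the only nonzero products of elements of positive degree.

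Finally, $H$ is a realization, so $c$ is rigid. Any bialgebra map from $A$ to a Hopf algebra inverts $D$, so $H$ is the Hopf envelope. As $\bt$ is invertible over $H$ and $D$ is invertible in $\cH(c)$, the universal properties give mutually inverse maps between $H$ and $\cH(c)$. The formula for $\cS$ follows from $\bt\bT=DI$ and $\cS(\bt)=\bt^{-1}$.
\end{proof}

\section{Existence of quantum determinants}\label{sec:exist}

In this section we fix a realization $K$ of $(V,c)$, and regard $A$-comodules also as $K$-comodules.

\subsection{Stable subspaces}

\begin{defi}
A \emph{catalyst} is a nonzero quotient $Q$ of an $A$-comodule $V^{\ot d}$, $d\ge1$. A $K$-subcomodule $P$ of an $A$-comodule $M$ is \emph{stable} if $Q\ot P$ is an $A$-subcomodule of $Q\ot M$ for some catalyst $Q$. A $K$-colinear map $f$ between $A$-comodules is \emph{stable} if $1_Q\ot f$ is $A$-colinear for some catalyst $Q$.
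\end{defi}

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item[$(a)$] Let $P\subseteq M$ be stable with catalyst $Q$, and let $Y,Y'$ be $A$-comodules, one of which has $Q$ as a tensor factor. Then $Y\ot P\ot Y'$ is an $A$-subcomodule. The same holds for maps. In particular, finitely many stable subspaces and maps have a common catalyst.
\item[$(b)$] Stable maps are closed under linear combinations, composites, inverses and tensor products. Stable subspaces are closed under sums, intersections, tensor products, and images and preimages by stable maps. The projections of a direct sum decomposition into stable subspaces are stable. All these operations preserve a common catalyst.
\item[$(c)$] If $P\subseteq V^{\ot j}\ot M$ is stable, then $P^\circ$ and $\supp P$ are stable subspaces of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Move $Q$ to its place with the braiding, which is $A$-colinear and natural for $K$-colinear maps. A tensor product of catalysts is a catalyst.

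$(b)$ For $P\subseteq M$ and $P'\subseteq M'$ we have $Q\ot P\ot P'=(Q\ot P\ot M')\cap(Q\ot M\ot P')$, and $(a)$ applies. For maps, write $f\ot g=(f\ot1)(1\ot g)$. The other assertions are immediate.

$(c)$ Both are $K$-subcomodules. The comodule $Y=Q\ot V^{\ot j}$ is a catalyst and has a rigid braiding. Apply Lemma \ref{lem:slice} to the $A$-subcomodule $Q\ot P\subseteq Y\ot M$.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that there are an $A$-comodule $Z$ and a stable full subspace $E\subseteq V\ot Z$ such that $\B(E,-c_{E,E})$ is finite-dimensional. Then $(V,c)$ has a quantum determinant.
\end{prop}

\begin{proof}
Let $N$ be the top degree and $M=V\ot Z$. The symmetrizer $QS_N$ of $-c_{M,M}$ is $A$-colinear. Hence $\ell=QS_N(E^{\ot N})$ is stable. By \eqref{eq:top} it is a line, full with respect to the first factor $E$, and therefore with respect to the first factor $V$. After renaming $Z$, we have a stable full line
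\[
\ell=\Bbbk\sum_ix_i\ot z_i\subseteq V\ot Z,
\]
where the $z_i$ are linearly independent. Let $Q$ be a catalyst for $\ell$, with a colinear surjection $\pi:V^{\ot d}\to Q$.

Define lines $\ell_j\subseteq V^{\ot j}\ot Z^{\ot j}$ by $\ell_1=\ell$ and
\[
\ell_{j+1}=(c_{V^{\ot j}\ot Z^{\ot j},V}\ot1_Z)(\ell_j\ot\ell).
\]
They are stable with catalyst $Q$. If $w$ spans the $K$-comodule $\ell_j$, the braiding sends $w\ot v$ to $g(v)\ot w$ for some $g\in\GL(V)$. So $\ell_{j+1}$ is spanned by $\sum_ig(x_i)\ot w\ot z_i$. By induction, $\ell_j$ is full with respect to $V^{\ot j}$. Therefore $\ell'=(\pi\ot1)\ell_d$ is a line in $M'=Q\ot Z^{\ot d}$, again stable with catalyst $Q$.

Now $\ell\ot\ell'\ot\ell'$ is the intersection of
\[
\ell\ot M'\ot M',\qquad(V\ot Z)\ot\ell'\ot M',\qquad(V\ot Z)\ot M'\ot\ell'.
\]
Each of these is an $A$-subcomodule by Lemma \ref{lem:stable}$(a)$, because $Q$ is a tensor factor of $M'$. So $\ell\ot\ell'\ot\ell'$ is a one-dimensional $A$-subcomodule, and it is full with respect to $V$. Theorem \ref{thm:main}$(d)$ applies.
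\end{proof}

\subsection{Finite-dimensional Hopf algebras}

From now on $\dim K<\infty$. This covers the Yetter-Drinfeld modules over a finite-dimensional Hopf algebra, by taking for $K$ the dual of its Drinfeld double. A sub-bialgebra of a finite-dimensional Hopf algebra is a Hopf subalgebra, so we may and do assume that $A\to K$ is onto. Then every object of the category $\cD$ of $K$-comodules is a subquotient of a sum of tensor powers of $V$.

An object $F\in\cD$ is \emph{transparent} if $c_{F,V}c_{V,F}=1$. It then has trivial double braiding with all objects of $\cD$; in particular $c_{F,F}^2=1$. The transparent objects form the M\"uger centre of $\cD$. For an $A$-comodule $M$, the largest transparent subobject is
\[
M_{\rm tr}=\big(\Ker(c_{M,V}c_{V,M}-1)\big)^\circ ,
\]
and it is stable by Lemma \ref{lem:stable}$(c)$.

The next lemma is known in the setting of symmetric tensor categories \cite[Proposition 4.7]{CEO}. We include a short proof.

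\begin{lem}\label{lem:charp}
If $\operatorname{char}\Bbbk=p>0$, then $\B(E,s)$ is finite-dimensional for every braiding $s$ with $s^2=1$ on a finite-dimensional space $E$.
\end{lem}

\begin{proof}
Put $q=p^k-1$ and $N=q^2$. Here $QS_N$ is the action of $\sum_{\sigma\in\mathbb S_N}\sigma$. This element spans the socle of the projective cover $P\subseteq\Bbbk\mathbb S_N$ of the trivial module. So if $QS_N\ne0$, then $P$ embeds in $E^{\ot N}$.

By \cite[Theorem 24.4]{J}, the Specht module $S^\mu$ has a trivial submodule if, for every $i$, the number $\mu_i+1$ is divisible by the least power of $p$ exceeding $\mu_{i+1}$. This holds for the square $\mu=(q,\dots,q)$ of size $N$. Brauer reciprocity and the hook formula then give
\[
(\dim E)^N\ge\dim P\ge\dim S^\mu\ge N!/(2q)^N\ge(q/6)^N,
\]
which fails for large $k$. Hence some $\B^N(E,s)$ vanishes, and $\B(E,s)$ is generated in degree one.
\end{proof}

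\begin{theorem}\label{thm:finite}
Let $(V,c)$ have a finite-dimensional realization. Then it has a quantum determinant in each of the following cases:
\begin{enumerate}
\item[$(a)$] $\Bbbk$ has positive characteristic;
\item[$(b)$] $\B(F,-c_{F,F})$ is finite-dimensional for every transparent $F\in\cD$, for instance if the M\"uger centre of $\cD$ is Tannakian.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:charp}, $(a)$ is a special case of $(b)$. Choose a finite-dimensional subcoalgebra $C\subseteq A$ that maps onto $K$. Since $K$ is projective in $\cD$, it embeds in $C$ as a $K$-comodule. Hence $V^*$ embeds as a $K$-comodule in an $A$-comodule $Z=C^{\oplus r}$. The vector $\coev(1)\in V\ot Z$ is $K$-coinvariant and spans a full line. So the stable transparent subspace $E=(V\ot Z)_{\rm tr}$ is full, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{The semisimple case}

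Let $\Bbbk$ be algebraically closed of characteristic zero and let $K$ be semisimple. By \cite{LR}, $K$ is cosemisimple and its antipode is an involution. So $\cD$ is a ribbon fusion category whose traces are the ordinary ones \cite[\S8.10]{EGNO}. The partial traces of $c_{M,M}^{\pm1}$ are $\theta_M^{\pm1}$, where $\theta$ is the twist. The flips $\ev'$ and $\coev'$ of $\ev$ and $\coev$ are colinear, and
\begin{equation}\label{eq:ribbon}
\begin{gathered}
\theta_{M\ot N}=c_{N,M}c_{M,N}(\theta_M\ot\theta_N),\\
\ev'=\ev\,c_{M,M^*}(\theta_M\ot1),\qquad\coev'=(1\ot\theta_M)c_{M,M^*}\,\coev.
\end{gathered}
\end{equation}
A simple transparent object $F$ has $\theta_F=\pm1$, since $c_{F,F}=c_{F,F}^{-1}$. It is called \emph{odd} if $\theta_F=-1$.

\begin{theorem}\label{thm:ss}
Let $\Bbbk$ be algebraically closed of characteristic zero, and let $(V,c)$ have a finite-dimensional semisimple realization. Then $(V,c)$ has a quantum determinant if and only if $V\ot V^*$ has no odd transparent subobject. If it has such a subobject, then $A(c)$ does not become a Hopf algebra even after inverting all its group-like elements.
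\end{theorem}

\begin{proof}
Decompose $V=\bigoplus_iV_i$ into simple objects of $\cD$. For simple $X,X'$, write $X\sim X'$ if $X\subseteq F\ot X'$ for some simple transparent $F$, that is, if $X\ot X'^*$ has a nonzero transparent subobject. This is an equivalence relation, and $\theta_X=\theta_F\theta_{X'}$. We also use that the dual of a simple summand of an object occurs in some tensor power of that object. This holds because sub-bialgebras of $K$ are Hopf subalgebras.

\smallskip
\emph{Sufficiency.} By hypothesis, $V_i\sim V_j$ implies $\theta_{V_i}=\theta_{V_j}$. We construct a subspace $E$ as in Proposition \ref{prop:criterion}, in three steps.

\emph{Step 1: two stable maps.} For an $A$-comodule $M$, the sum of the non-transparent simple subobjects is $\supp\Img(c_{M,V}c_{V,M}-1)$. It is stable, so the natural projection $p_M$ onto $M_{\rm tr}$ is stable. Also, \eqref{eq:ribbon} shows that $\kappa_{c^{-1}}=\theta_V^{-2}$ in Lemma \ref{lem:slice}$(c)$. Hence $\theta_V^2$ is stable.

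\emph{Step 2: a stable full subspace $R\subseteq V\ot V$ on which $\theta_V\ot1=1\ot\theta_V$.} For $Y=V^{\ot k}$, let $P_k\subseteq V\ot Y\ot V$ be the image of
\[
(1\ot p_{Y\ot V})(p_{V\ot Y}\ot1).
\]
Decompose $Y$ into simple objects $X$. By naturality, $P_k$ is the direct sum of its components in the spaces $V_i\ot X\ot V_j$. A component can be nonzero only if $V_i\sim X^*\sim V_j$. The component in $V_i\ot V_i^*\ot V_i$ is nonzero, since $p\,\coev=\coev$, $\ev\,p=\ev$ and $(1\ot\ev)(\coev\ot1)=1$.

Let $R$ be the sum over $k$ of the supports in $V\ot V$ of $(c_{V,Y}\ot1)P_k\subseteq Y\ot(V\ot V)$. It is stable by Lemma \ref{lem:stable}. It lies in $\bigoplus_{V_i\sim V_j}V_i\ot V_j$, where $\theta_V\ot1=1\ot\theta_V$. For each $i$ it contains a nonzero subobject of $V_i\ot V_i$, so it is full because the $V_i$ are simple.

\emph{Step 3.} The twist of $V^{\ot2k}$ is the full twist braid composed with $\theta_V^{\ot2k}$. On $R^{\ot k}$ the latter map agrees with the stable map $(\theta_V^2\ot1)^{\ot k}$. Therefore
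\[
E_k=\{w\in R^{\ot k}\cap(V^{\ot2k})_{\rm tr}:\ \theta(w)=w\}
\]
is stable. It contains all $K$-coinvariants of $R^{\ot k}$. For each simple $X\subseteq R$ there is $k$ with $X^*\subseteq R^{\ot(k-1)}$, and then $\coev_X(1)\in E_k$. As $R$ is full, so is
\[
E=\bigoplus_{k=1}^{k_0}E_k\ \subseteq\ V\ot\bigoplus_{k=1}^{k_0}V^{\ot(2k-1)}
\]
for large $k_0$. The object $E$ is transparent and $\theta_E=1$. Taking successive partial traces, a permutation with $r$ cycles has trace $(\dim E)^r$ on $E^{\ot m}$, just as for the flip. So for $m>\dim E$ the antisymmetrizing idempotent has trace zero, and it vanishes. Thus $\B(E,-c_{E,E})$ is finite-dimensional, and Proposition \ref{prop:criterion} applies.

\smallskip
\emph{Necessity.} Let $F\subseteq V_i\ot V_j^*$ be odd and transparent. Choose an embedding $f:V_i\to F\ot V_j$. A left inverse of $f$ gives $g:V_j\to F^*\ot V_i$ with $(\ev'\ot1)(1\ot g)f=1$. Extend $f$ and $g$ by zero to $V$, and let $f_\alpha,g_\alpha\in\End(V)$ be their components in dual bases of $F$ and $F^*$. Write $\pi_i$ for the projection onto $V_i$. Then $\sum_\alpha g_\alpha f_\alpha=\pi_i$, and $\sum_\alpha f_\alpha g_\alpha=\mu\pi_j$ by Schur's lemma. Taking traces gives $\mu=\dim V_i/\dim V_j$. So
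\[
h=\sum_\alpha(f_\alpha g_\alpha+g_\alpha f_\alpha)=\pi_i+\mu\pi_j
\]
is nonzero, $K$-colinear and diagonalizable, with non-negative rational eigenvalues.

Fix $m$. For a $K$-colinear map $\phi:V\to G\ot V$ with $G$ transparent, define maps $V^{\ot m}\to G\ot V^{\ot m}$ by
\[
\phi^{(k)}=(c_{V^{\ot(k-1)},G}\ot1)(1_{V^{\ot(k-1)}}\ot\phi\ot1_{V^{\ot(m-k)}}),\qquad\partial\phi=\sum_{k=1}^m\phi^{(k)}.
\]
Naturality and transparency give $(1\ot c_k)\phi^{(k)}=\phi^{(k+1)}c_k$ and $(1\ot c_k)\phi^{(k+1)}=\phi^{(k)}c_k$, while $c_k$ commutes with the other terms. Hence the components of $\partial\phi$ lie in $\cE_m$. For the same reasons,
\[
(1\ot f^{(k)})g^{(l)}=(c_{F,F^*}\ot1)(1\ot g^{(l)})f^{(k)}\qquad\text{for }k\ne l.
\]
Since $F$ is odd, $\ev\,c_{F,F^*}=-\ev'$. So the terms with $k\ne l$ cancel in the following sum:
\begin{equation}\label{eq:anticomm}
\sum_\alpha\big((\partial f)_\alpha(\partial g)_\alpha+(\partial g)_\alpha(\partial f)_\alpha\big)=\partial h .
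\end{equation}

Let $D$ be any group-like element of $A$. It lies in some $A_m$. The simple $\cE_m$-module $L=\Bbbk D$ is a subquotient of the faithful module $V^{\ot m}$. So $\partial f$ induces a $K$-colinear map $L\to F\ot L$. This map is zero, since $F\ot L$ is simple and not isomorphic to $L$. By \eqref{eq:anticomm}, $\partial h$ acts by zero on $L$.

Rescale $h$ so that its eigenvalues are non-negative integers, and let $s$ be an indeterminate. The operator $s^h\ot s^h$ commutes with $c$, so there is an algebra map $\chi:A\to\Bbbk[s]$ sending $\bt$ to the matrix of $s^h$. The operator $(\chi\ot1)\lambda$ on $V^{\ot m}$ is $s^{\partial h}$, whence $\chi(D)=1$. Thus $\chi$ factors through the localization of $A$ at all its group-like elements. But $s^h$ is not invertible over $\Bbbk[s]$. So $\bt$ is not invertible over that localization, nor over any $A[D^{-1}]$, and none of these is a Hopf algebra.
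\end{proof}

\section{Examples}\label{sec:ex}

By Theorem \ref{thm:main}, whenever a quantum determinant exists below, $\cH(c)$ is the localization of $A(c)$ at that single element.

\subsection{Racks and Fomin-Kirillov braidings}\label{sub:racks}

Let $(X,\rhd)$ be a finite rack and $(q_{xy})$ a 2-cocycle with values in roots of unity. On $V=\Bbbk X$, put $g_x(y)=q_{xy}\,x\rhd y$ and $c(x\ot y)=g_x(y)\ot x$. The $g_x$ generate a finite group $G$ of monomial matrices, and $V$ is a Yetter-Drinfeld module over $G$ with $\deg x=g_x$. If $F$ is transparent and $0\neq w\in F$ has degree $z$, then
\[
x\ot w=(g_xzg_x^{-1})x\ot g_xw\qquad\text{for all }x\in X.
\]
So $g_xw\in\Bbbk w$ for all $x$. Hence $z$ is central in $G$, and \emph{$z$ is a diagonal matrix}.

\begin{coro}\label{cor:simple}
Over an algebraically closed field of characteristic zero, the following have a quantum determinant:
\begin{enumerate}
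\item[$(a)$] every simple Yetter-Drinfeld module over a finite-dimensional semisimple Hopf algebra;
\item[$(b)$] every finite rack with $x\mapsto(x\rhd-)$ injective, with any cocycle valued in roots of unity.
\end{enumerate}
\end{coro}

\begin{proof}
We apply Theorem \ref{thm:ss}. In $(a)$, the Drinfeld double is semisimple and $\theta_V$ is a scalar, so there is no odd transparent object in $V\ot V^*$. In $(b)$, a degree of a transparent $F\subseteq V\ot V^*$ is a diagonal matrix of the form $g_xg_y^{-1}$. This forces $x=y$. So $F$ has degree $1$, $c_{F,F}$ is the flip, and $\theta_F=1$.
\end{proof}

This includes the transpositions of $\mathbb S_N$ for every $N\ge3$, with the constant cocycle $-1$ or the Fomin-Kirillov cocycle. The cases $N\le5$ are discussed in \cite[\S3.3]{FG}, whereas the higher Fomin-Kirillov algebras are infinite-dimensional \cite{AAHLRV}.

\subsection{Set-theoretical solutions}

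We pass from racks to arbitrary solutions by a twist. For this idea see \cite[\S2.10]{ESS} and \cite{KM}.

\begin{lem}\label{lem:twist}
Suppose that there are isomorphisms of $\mathbb B_m$-modules $\phi_m:V^{\ot m}\to V'^{\ot m}$ for all $m$. Then $(V,c)$ has a quantum determinant if and only if $(V',c')$ has one.
\end{lem}

\begin{proof}
Take $\phi_0=1$. Conjugation by $\phi_m$ identifies $\cE_m$ with $\cE'_m$. The tensor product of $A$-comodules is restriction along
\[
\cE_{k+m}\subseteq\End_{\mathbb B_k\times\mathbb B_m}(V^{\ot(k+m)})=\cE_k\ot\cE_m,
\]
and likewise for $A(c')$. The unit $J_{k,m}=\phi_{k+m}^{-1}(\phi_k\ot\phi_m)$ of $\cE_k\ot\cE_m$ conjugates one inclusion into the other. Moreover $J_{k+l,m}(J_{k,l}\ot1)=J_{k,l+m}(1\ot J_{l,m})$. So the two comodule categories are related by a monoidal equivalence that preserves dimensions and sends $V$ to $V'$. Such an equivalence preserves condition $(e)$ of Theorem \ref{thm:main}.
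\end{proof}

\begin{coro}\label{cor:set}
Over any field, the linearization of every finite, bijective, non-degenerate set-theoretical solution of the braid equation has a quantum determinant.
\end{coro}

\begin{proof}
The braid group actions of such a solution are isomorphic to those of its derived rack \cite[Proposition 5.4]{AG2}. By Lemma \ref{lem:twist}, we may assume that we are in Subsection \ref{sub:racks} with $q_{xy}=1$. Then $G$ consists of permutation matrices, so every transparent $F$ has degree $1$. Hence $c_{F,F}$ is the flip and $\B(F,-c_{F,F})$ is an exterior algebra. Theorem \ref{thm:finite}$(b)$ applies.
\end{proof}

Since $A(qc)=A(c)$, the same holds with any constant cocycle.

\subsection{Diagonal type}

Let $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$, where the $q_{ij}$ are roots of unity and $\Bbbk$ is algebraically closed. In positive characteristic a quantum determinant always exists. In characteristic zero, Theorem \ref{thm:ss} says that it fails to exist exactly when there are $i,j$ with
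\[
q_{ii}=-q_{jj}\qquad\text{and}\qquad q_{ik}q_{ki}=q_{jk}q_{kj}\quad\text{for all }k.
\]
Indeed, the second condition says that $x_i\ot x_j^*$ spans a transparent object, whose twist is then $q_{ii}/q_{jj}$. The smallest case is the super flip on $\Bbbk^{1|1}$, where the obstruction is the familiar fact that the Berezinian is not a polynomial.

\subsection{The cofactor identity}

The hypothesis of \cite[Theorem 2.21]{FG} is the identity $\J(\bT)\,\bt=DI$ in $A(c)$. By Theorem \ref{thm:main} it is unnecessary, which answers \cite[Question 2.24]{FG}, and it always holds after localization. In $A(c)$ itself it can fail for Hayashi's automorphism
\[
\J(a)=r(a_{(1)},D)\,a_{(2)}\,r^{-1}(a_{(3)},D),
\]
where $r$ is the coquasitriangular structure.

Take the diagonal braiding with $q_{11}=q_{12}=q_{21}=1$ and $q_{22}=2$, in characteristic zero. As computed in \cite[\S3.6.1]{FG}, $A(c)$ is the polynomial ring in the $t_i^j$ modulo $(t_1^2)^2$, $(t_2^1)^2$, $t_1^2t_2^2$ and $t_2^1t_2^2$, and $\Lambda V$ is a WGF algebra. Here $D=\det\bt$ and $\bT$ is the classical adjugate. We have $r(\bt,D)=\operatorname{diag}(1,2)$, so $\J(t_2^1)=2t_2^1$ and $\J(t_1^1)=t_1^1$. The $(2,1)$ entry of $\J(\bT)\,\bt$ is therefore $-t_1^1t_2^1\ne0$. In \emph{loc.\ cit.} the identity map is used in place of $\J$, which is possible because $A(c)$ is commutative.

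We close with the cases of the existence problem that our theorems do not cover.

\begin{question}\label{q}
What replaces the criterion of Theorem \ref{thm:ss} in characteristic zero, when $K$ is not semisimple and the M\"uger centre is not Tannakian? What can be said when there is no finite-dimensional realization? In particular, does every rigid braiding over a finite field have a quantum determinant?
\end{question}

\end{document}
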